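\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{H^{s}(\R^{N})}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[The fractional relativistic Schr\"odinger equation]{The nonlinear fractional relativistic Schr\"odinger equation: a short proof of existence, concentration, decay and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ambrosio's theorem that, for small $\e>0$, the equation
\[
(-\Delta+m^{2})^{s}u+V(\e x)u=f(u)\quad\text{in }\R^{N}
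\]
has a positive, exponentially decaying solution concentrating at a local minimum of $V$. The argument stays in $\h$. One convolution inequality gives the uniform bound, the removal of the penalization and the decay, and Fatou's lemma gives the concentration. We need no extension problem, no Moser iteration, no Harnack inequality and no bound on the relativistic heat kernel. The accompanying multiplicity theorem follows from the same lemmas, without the assumption that the minimum is global.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the semiclassical problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
(-\Delta+m^{2})^{s}u+V(\e x)u=f(u)&\text{in }\R^{N},\\
u\in\h,\quad u>0&\text{in }\R^{N},
\end{array}
\right.
\end{equation}
with $s\in(0,1)$, $N>2s$, $m>0$ and small $\e>0$. The operator is the Fourier multiplier with symbol $(|k|^{2}+m^{2})^{s}$. For $s=\frac12$ it is the energy of a free relativistic particle of mass $m$; see \cite{CMS} for the linear theory. Nonlinear equations with fixed $\e$ are studied in \cite{CZN,FV}, and a semiclassical Hartree equation in \cite{CS}. Problem \eqref{P} was treated by Ambrosio \cite{A}, who considered critical growth in \cite{A2}.

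We keep the hypotheses of \cite{A}. The potential $V:\R^{N}\to\R$ is continuous, possibly unbounded from above, and satisfies:
\begin{itemize}
\item[$(V_1)$] $\inf_{\R^{N}}V=-V_{1}$ with $0<V_{1}<m^{2s}$;
\item[$(V_2)$] $-V_{0}:=\inf_{\Lambda}V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda$, and $V_{0}>0$.
\end{itemize}
Then $M:=\{x\in\Lambda:V(x)=-V_{0}\}$ is nonempty and compact, and we take $0\in M$. The function $f$ is continuous on $\R$, vanishes on $(-\infty,0]$, and, with $F(t):=\int_{0}^{t}f$ and $2^{*}_{s}:=\frac{2N}{N-2s}$, satisfies:
\begin{itemize}
\item[$(f_1)$] $f(t)=o(t)$ as $t\to0$;
\item[$(f_2)$] $f(t)=O(t^{p})$ as $t\to\infty$, for some $p\in(1,2^{*}_{s}-1)$;
\item[$(f_3)$] $0<\theta F(t)\le tf(t)$ for $t>0$, for some $\theta\in(2,2^{*}_{s})$;
\item[$(f_4)$] $f(t)/t$ is (strictly) increasing on $(0,\infty)$.
\end{itemize}
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{A}.

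\begin{thm}\label{thm1}
Under $(V_1)$--$(V_2)$ and $(f_1)$--$(f_4)$ there are $\e_{0},C,c>0$ such that, for $0<\e<\e_{0}$, problem \eqref{P} has a continuous weak solution $u_{\e}$, with a maximum point $x_{\e}$, for which
\[
\lim_{\e\to0}\dist(\e x_{\e},M)=0\qquad\text{and}\qquad 0<u_{\e}(x)\le Ce^{-c|x-x_{\e}|}\quad\text{for all }x\in\R^{N}.
\]
Every sequence $\e_{n}\to0$ has a subsequence along which $\e_{n}x_{\e_{n}}$ converges to a point of $M$ and $u_{\e_{n}}(\cdot+x_{\e_{n}})$ converges in $\h$ to a positive least energy solution of
\begin{equation}\label{LP}
(-\Delta+m^{2})^{s}u-V_{0}u=f(u)\quad\text{in }\R^{N}.
\end{equation}
\end{thm}

The only earlier proof we know is that of \cite{A}. It extends \eqref{P} to a degenerate elliptic problem in a half-space, penalizes the nonlinearity as del Pino and Felmer \cite{DF} do, and constructs a ground state of \eqref{LP} to control the energy. The penalization is removed by Moser iteration and the De Giorgi--Nash--Moser theory of \cite{FF}. The decay comes from a comparison function, estimated by means of the heat kernel bound of \cite{GR}.

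We retain the penalization scheme and replace the rest by two arguments. The first is linear. Every solution, penalized or not, satisfies
\begin{equation}\label{key}
0\le u\le C_{0}\,K*\bigl(u^{p}\mathbf 1_{\{u>a\}}\bigr),
\end{equation}
where $a,C_{0}>0$ are fixed and $K$ is an explicit positive mixture of Gaussians. By Young's inequality, \eqref{key} bounds $u$ in $L^{\infty}$ and turns convergence in $\h$ into confinement of the set $\{u>a\}$ to a ball of fixed radius. This confinement removes the penalization. Inserted back into \eqref{key}, it also gives the decay, for which we only need an exponential moment of $K$.

The second argument is variational. We penalize with a continuous cut-off, so that every limit of translates solves an autonomous equation. One application of Fatou's lemma then locates the concentration point and identifies the limit as a ground state, and a second one gives strong convergence. No ground state has to be constructed beforehand. Beyond elementary real and Fourier analysis, the proof of Theorem \ref{thm1} uses only the fractional Sobolev embeddings and the mountain pass theorem.

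Several of the ingredients are known. A continuous cut-off is used in the penalization of Gou and Zhang \cite{GZ}. Deriving decay from a convolution equation is classical, see \cite{BL}; for $m=0$ the resolvent kernel is used in \cite{FQT}, and in \cite{AM} to remove a penalization. Much finer information on kernels like $K$ is in \cite{CMS,KSS}. The argument with unit cubes in Section \ref{s3} is that of Lions \cite{Lions}, and positivity is proved by a standard nonlocal barrier argument, compare \cite{JW}.

The same lemmas give multiplicity. Put $M_{\delta}:=\{x:\dist(x,M)\le\delta\}$, and let $\cat_{X}(Y)$ be the smallest number of closed sets, each contractible in $X$, needed to cover $Y$.

\begin{thm}\label{thm2}
Assume $(V_1)$--$(V_2)$ and $(f_1)$--$(f_4)$, and let $\delta>0$. For all small $\e$, problem \eqref{P} has at least $\cat_{M_{\delta}}(M)$ solutions. The conclusions of Theorem \ref{thm1} hold for any choice of $u_{\e}$ among them and any maximum point $x_{\e}$. In particular, $V(\e x_{\e})\to-V_{0}$.
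\end{thm}

The case $V_{0}=V_{1}$ is \cite[Theorem 1.2]{A}. As there, we use the reduction to the unit sphere of Szulkin and Weth \cite{SW} and a barycenter argument in the manner of Benci and Cerami \cite{BC}.

Section \ref{s2} contains the linear estimates and Section \ref{s3} the variational ones. Theorem \ref{thm1} is proved in Section \ref{s4} and Theorem \ref{thm2} in Section \ref{s5}.

\section{Preliminaries}\label{s2}
\subsection{Notations and functional setting}
We write $|u|_{q}$ for the norm of $L^{q}(\R^{N})$, $u^{\pm}:=\max\{\pm u,0\}$, and $P_{t}(x):=(4\pi t)^{-N/2}e^{-|x|^{2}/4t}$. Integrals without a domain are over $\R^{N}$. Constants $C$ do not depend on $\e$. Fix $\gamma\in(V_{1},m^{2s})$ and, for $\e\ge0$, put
\[
L:=(-\Delta+m^{2})^{s}-\gamma,\qquad \mu:=\gamma-V_{1}>0,\qquad W_{\e}(x):=V(\e x)+\gamma\ge\mu .
\]
The equation in \eqref{P} becomes $Lu+W_{\e}u=f(u)$, and for $\e=0$ this is \eqref{LP}. By $(f_1)$--$(f_3)$ there are $a,C_{0}>0$ with
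\begin{equation}\label{fgrowth}
0\le f(t)\le\mu t+C_{0}t^{p}\mathbf 1_{\{t>a\}}\quad\text{for }t\ge0.
\end{equation}

Let $Q(u,v)$ be the bilinear form of $L$, and $Q(u):=Q(u,u)$. It is an equivalent inner product on $\h$. From the identity
\[
(|k|^{2}+m^{2})^{s}-m^{2s}=\frac{s}{\Gamma(1-s)}\int_{0}^{\infty}(1-e^{-t|k|^{2}})e^{-m^{2}t}t^{-1-s}\,dt
\]
and Plancherel's theorem,
\[
Q(u,v)=(m^{2s}-\gamma)\int uv+\frac12\iint(u(x)-u(y))(v(x)-v(y))\,j(x-y)\,dx\,dy,
\]
where $j:=\frac{s}{\Gamma(1-s)}\int_{0}^{\infty}P_{t}\,e^{-m^{2}t}t^{-1-s}dt$ is positive and radially decreasing. Hence $u^{\pm}\in\h$ for $u\in\h$, and
\begin{equation}\label{sign}
Q(u,u^{+})=Q(u^{+})+\iint u^{+}(x)u^{-}(y)\,j(x-y)\,dx\,dy\ \ge\ Q(u^{+}).
\end{equation}

The space $\h$ embeds continuously in $L^{p+1}(\R^{N})$ and compactly in $L^{p+1}_{loc}(\R^{N})$; see \cite{DPV}. Summing the Sobolev inequality, with the Gagliardo norm, over a tiling of $\R^{N}$ by unit cubes $D$ gives
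\begin{equation}\label{cubes}
\sum_{D}|u|^{2}_{L^{p+1}(D)}\le C\,Q(u).
\end{equation}

We work in the Hilbert space
\[
X_{\e}:=\Bigl\{u\in\h:\int W_{\e}u^{2}<\infty\Bigr\},\qquad \|u\|_{\e}^{2}:=Q(u)+\int W_{\e}u^{2}.
\]
Weak solutions belong to $X_{\e}$ and are tested against all of $X_{\e}$. Since $\|u\|_{\e}^{2}\ge(m^{2s}-V_{1})|u|_{2}^{2}$,
\begin{equation}\label{coerc}
\|u\|_{\e}^{2}-\mu|u|_{2}^{2}\ge\sigma\|u\|_{\e}^{2},\qquad \sigma:=\frac{m^{2s}-\gamma}{m^{2s}-V_{1}}>0.
\end{equation}

\subsection{Elliptic estimates}
\begin{lem}\label{kernel}
The operator $L^{-1}$ is the convolution with a positive function $K$ such that:
\begin{itemize}
\item[$(i)$] $K\in L^{r}(\R^{N})$ whenever $0\le1-\frac1r<\frac{2s}{N}$;
\item[$(ii)$] $\int e^{\xi\cdot x}K(x)\,dx=\bigl((m^{2}-|\xi|^{2})^{s}-\gamma\bigr)^{-1}$ whenever $|\xi|^{2}<m^{2}-\gamma^{1/s}$;
\item[$(iii)$] $K=K_{1}+K_{2}$, where $K_{1}\in L^{1}(\R^{N})$ has compact support and $K_{2}\in H^{1}(\R^{N})$.
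\end{itemize}
\end{lem}
\begin{proof}
Consider the classical Mittag-Leffler series $\omega(t):=\sum_{n\ge1}\gamma^{n-1}t^{ns-1}/\Gamma(ns)$. It is positive, it is $O(t^{s-1})$ as $t\to0$, and
\begin{equation}\label{laplace}
\int_{0}^{\infty}e^{-\lambda t}\omega(t)\,dt=\sum_{n\ge1}\gamma^{n-1}\lambda^{-ns}=\frac1{\lambda^{s}-\gamma}\quad\text{for }\lambda>\gamma^{1/s}.
\end{equation}
Define
\[
K:=\int_{0}^{\infty}P_{t}\,e^{-m^{2}t}\omega(t)\,dt .
\]
Taking $\lambda=m^{2}+|k|^{2}$ in \eqref{laplace} shows that $K$ is the kernel of $L^{-1}$. Since $\int e^{\xi\cdot x}P_{t}=e^{t|\xi|^{2}}$, taking $\lambda=m^{2}-|\xi|^{2}$ gives $(ii)$. Minkowski's inequality and $|P_{t}|_{r}=Ct^{-\frac N2(1-\frac1r)}$ give $(i)$. For $(iii)$, take $K_{1}:=\eta K$ with $\eta\in C^{\infty}_{c}(\R^{N})$ equal to $1$ near $0$, and note that $(1-\eta)P_{t}$ is bounded in $H^{1}(\R^{N})$ uniformly in $t>0$.
\end{proof}

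Throughout, we fix $q\in[2,\infty)$ with $q>\frac N{2s}$. Then $K\in L^{q'}(\R^{N})$, so convolution with $K$ maps $L^{q}(\R^{N})$ boundedly into $C_{0}(\R^{N})$, the continuous functions vanishing at infinity.

\begin{prop}\label{point}
Let $\e\ge0$, and let $u\in X_{\e}\setminus\{0\}$ be a weak solution of $Lu+W_{\e}u=h$, where $0\le h\le f(u)$. Then:
\begin{itemize}
\item[$(i)$] $u$ satisfies \eqref{key};
\item[$(ii)$] $|u|_{\infty}$ is bounded in terms of an upper bound for $\|u\|_{\e}$, uniformly in $\e$;
\item[$(iii)$] $u\in C_{0}(\R^{N})$, $\max u>a$, and $u>0$ everywhere;
\item[$(iv)$] if $\{u>a\}\subset B_{R}(y)$ and $0<c<(m^{2}-\gamma^{1/s})^{1/2}$, then $u(x)\le C|u|_{\infty}^{p}e^{cR}e^{-c|x-y|}$ for all $x$.
\end{itemize}
\end{prop}
\begin{proof}
$(i)$ Testing with $u^{-}$ and applying \eqref{sign} to $-u$ gives $\|u^{-}\|_{\e}^{2}\le-\int hu^{-}\le0$, so $u\ge0$. The function $\rho:=C_{0}u^{p}\mathbf 1_{\{u>a\}}$ lies in $L^{(p+1)/p}(\R^{N})\subset H^{-s}(\R^{N})$. Hence $v:=K*\rho\ge0$ belongs to $\h$ and solves $Lv=\rho$. The function $\zeta:=(u-v)^{+}$ is in $X_{\e}$ because $0\le\zeta\le u$. By \eqref{sign}, \eqref{fgrowth} and $W_{\e}\ge\mu$,
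\[
Q(\zeta)\le Q(u-v,\zeta)=\int(h-W_{\e}u-\rho)\zeta\le0 .
\]
Thus $\zeta=0$, which is \eqref{key}.

$(ii)$ The condition $p+1<2^{*}_{s}$ means $\frac{p-1}{p+1}<\frac{2s}N$. Choose an integer $\ell\ge1$ so large that
\[
1-\frac1r:=\frac{p-1}{p+1}+\frac1{\ell(p+1)}<\frac{2s}N,
\]
and set $\frac1{q_{i}}:=\frac{1-i/\ell}{p+1}$ for $0\le i\le\ell$. By \eqref{key} and the inequalities of Young and H\"older,
\[
|u|_{q_{i+1}}\le C_{0}|K|_{r}\,|u|_{p+1}^{p-1}\,|u|_{q_{i}}\qquad(0\le i<\ell).
\]
Since $q_{0}=p+1$ and $q_{\ell}=\infty$, this proves $(ii)$.

$(iii)$ The distribution $Lu\in H^{-s}(\R^{N})$ equals the locally bounded function $h-W_{\e}u$. In the decomposition $u=K_{1}*Lu+K_{2}*Lu$, the first term is therefore continuous. So is the second, whose Fourier transform is integrable. As $u^{p}\in L^{q}(\R^{N})$, inequality \eqref{key} shows that $u\in C_{0}(\R^{N})$. It also shows that $\max u>a$, since $u\neq0$.

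Given $x_{0}$, take a ball $B$ centered at $x_{0}$ such that $u\not\equiv0$ outside $B$. Then
\[
\nu:=\inf_{x\in B}\int_{B^{c}}u(y)j(x-y)\,dy>0 .
\]
Let $0\le\phi\in C_{c}^{\infty}(B)$ with $\phi(x_{0})=1$, let $\tau>0$, and put $\zeta:=(\tau\phi-u)^{+}$. We have $(\tau\phi-u)^{-}=u$ outside $B$, and $u\le\tau\phi$ where $\zeta>0$. So \eqref{sign} yields
\[
\nu\int\zeta\le Q(\tau\phi-u,\zeta)=\int(\tau L\phi+W_{\e}u-h)\zeta\le\tau\bigl(|L\phi|_{\infty}+|W_{\e}\phi|_{\infty}\bigr)\int\zeta .
\]
For small $\tau$ this forces $\zeta=0$, whence $u(x_{0})\ge\tau$.

$(iv)$ Choose $\xi$ with $|\xi|=c$ and $\xi\cdot(x-y)=c|x-y|$. For $z\in B_{R}(y)$ we have $\xi\cdot(x-z)\ge c|x-y|-cR$. Hence
\[
u(x)\le C_{0}|u|_{\infty}^{p}\int_{B_{R}(y)}K(x-z)\,dz\le C_{0}|u|_{\infty}^{p}\,e^{cR-c|x-y|}\int e^{\xi\cdot(x-z)}K(x-z)\,dz,
\]
and Lemma \ref{kernel}$(ii)$ applies.
\end{proof}

\section{The penalization argument}\label{s3}
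Choose a continuous function $\chi:\R^{N}\to[0,1]$, supported in $\Lambda$ and equal to $1$ near $M$. Define
\[
g(x,t):=\chi(x)f(t)+(1-\chi(x))\min\{f(t),\mu t^{+}\},
\]
and put $G(x,t):=\int_{0}^{t}g(x,\tau)\,d\tau$ and $H(x,t):=\frac12tg(x,t)-G(x,t)$. These functions are continuous, and:
\begin{itemize}
\item[$(g_1)$] $0\le g(x,t)\le f(t)$, and $g(x,t)=f(t)$ if $\chi(x)=1$ or $t\le a$;
\item[$(g_2)$] $g(x,t)\le\mu|t|+C_{0}\chi(x)|t|^{p}$;
\item[$(g_3)$] $g(x,t)/t$ is nondecreasing in $t>0$, and strictly increasing if $\chi(x)>0$;
\item[$(g_4)$] $H\ge0$ and $tg(x,t)\le\mu t^{2}+\kappa H(x,t)$, where $\kappa:=\frac{2\theta}{\theta-2}$.
\end{itemize}
To see $(g_4)$, note that the second term of $g$ contributes a nonnegative amount to $H$ by $(f_4)$, while the first contributes at least $\chi(x)tf(t)/\kappa$ by $(f_3)$.

For $\e\ge0$ the functional
\[
J_{\e}(u):=\frac12\|u\|_{\e}^{2}-\int G(\e x,u)
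\]
is of class $C^{1}$ on $X_{\e}$, and Proposition \ref{point} applies to its nonzero critical points. Since $0\in M$, $J_{0}$ is the energy of \eqref{LP}. We have
\begin{equation}\label{energy}
J_{\e}(u)-\frac12\langle J_{\e}'(u),u\rangle=\int H(\e x,u).
\end{equation}
Together with \eqref{coerc} and $(g_4)$, this gives
\begin{equation}\label{bound}
\sigma\|u\|_{\e}^{2}\le\langle J'_{\e}(u),u\rangle+\kappa\int H(\e x,u)\le\kappa J_{\e}(u)+\kappa\|J_{\e}'(u)\|\,\|u\|_{\e}.
\end{equation}
By \eqref{coerc} and $(g_2)$, $J_{\e}(u)\ge\frac\sigma2\|u\|_{\e}^{2}-C\|u\|_{\e}^{p+1}$. So there are $r_{0},\alpha>0$, independent of $\e$, such that
\begin{equation}\label{geom}
J_{\e}(u)\ge0\ \text{ if }\|u\|_{\e}\le r_{0},\qquad J_{\e}(u)\ge\alpha\ \text{ if }\|u\|_{\e}=r_{0}.
\end{equation}

For $u\neq0$ set
\[
\psi_{\e}(u):=\sup_{t>0}J_{\e}(tu)\in[\alpha,\infty],\qquad d:=\inf_{\h\setminus\{0\}}\psi_{0}.
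\]
If $\chi(\e\cdot)u^{+}\neq0$, then $J_{\e}(tu)\to-\infty$ as $t\to\infty$, because $G\ge\chi F$ and $F(t)/t^{2}\to\infty$ by $(f_3)$. In that case the supremum is attained, and in particular $d<\infty$. If $\chi(\e\cdot)u^{+}=0$, then $J_{\e}(tu)\ge\frac\sigma2t^{2}\|u\|_{\e}^{2}$ and $\psi_{\e}(u)=\infty$. By $(g_3)$, the function $t^{-1}\frac{d}{dt}J_{\e}(tu)$ is nonincreasing in $t>0$. Therefore
\begin{equation}\label{ray}
\psi_{\e}(u)=J_{\e}(u)\ \text{ if }\langle J_{\e}'(u),u\rangle=0,\qquad \psi_{\e}(u)=\max_{0\le t\le1}J_{\e}(tu)\ \text{ if }J_{\e}(u)<0 .
\end{equation}
In particular, every nonzero solution of \eqref{LP} has energy at least $d$, so a solution with energy $d$ is a least energy solution.

\begin{lem}\label{PS}
For $\e>0$, $J_{\e}$ satisfies the Palais--Smale condition.
\end{lem}
\begin{proof}
A Palais--Smale sequence $(u_{n})$ is bounded by \eqref{bound}. Along a subsequence, $v_{n}:=u_{n}-u$ tends to $0$ weakly in $X_{\e}$ and strongly in $L^{p+1}_{loc}$, for some $u\in X_{\e}$. Hence $\int|u||v_{n}|\to0$ and $\int\chi(\e x)|u_{n}|^{p}|v_{n}|\to0$. Testing $J'_{\e}(u_{n})$ with $v_{n}$ and using $(g_2)$,
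\[
\|v_{n}\|_{\e}^{2}=\int g(\e x,u_{n})v_{n}+o(1)\le\mu|v_{n}|_{2}^{2}+o(1).
\]
By \eqref{coerc}, $v_{n}\to0$ in $X_{\e}$.
\end{proof}

\begin{lem}\label{test}
For small $\e>0$ there are numbers $b_{\e}$, with $b_{\e}\to d$ as $\e\to0$, and functions $\varphi_{\e}\in C_{c}^{\infty}(B_{1/\sqrt\e})$ whose translates $\Phi_{\e}(z):=\varphi_{\e}(\cdot-z/\e)$ satisfy
\[
J_{\e}(\Phi_{\e}(z))<0\ \text{ for all }z\in M,\qquad \sup_{z\in M}\psi_{\e}(\Phi_{\e}(z))<b_{\e}.
\]
\end{lem}
\begin{proof}
Given $\tau>0$, take $\varphi$ with $\psi_{0}(\varphi)<d+\tau$, and replace it by a large multiple so that $J_{0}(\varphi)<0$. The conditions $J_{0}(\varphi)<0$ and $\max_{0\le t\le1}J_{0}(t\varphi)<d+\tau$ are open in $\h$, so we may take $\varphi\in C_{c}^{\infty}(\R^{N})$. For small $\e$ we have $\chi(z+\e x)=1$ whenever $z\in M$ and $\varphi(x)\neq0$. Thus
\[
J_{\e}\bigl(t\varphi(\cdot-z/\e)\bigr)-J_{0}(t\varphi)=\frac{t^{2}}2\int\bigl(V(z+\e x)+V_{0}\bigr)\varphi^{2}\to0\quad\text{as }\e\to0,
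\]
uniformly in $z\in M$ and $t\in[0,1]$. By \eqref{ray}, $\varphi$ has the required properties for all small $\e$, with $d+\tau$ in place of $b_{\e}$. Now let $\tau=\tau(\e)$ tend to $0$ slowly enough.
\end{proof}

For small $\e>0$ define
\[
\mathcal S_{\e}:=\{u\in X_{\e}\setminus\{0\}:J_{\e}'(u)=0,\ J_{\e}(u)\le b_{\e}\}.
\]
The mountain pass theorem \cite{AR} says that a $C^{1}$ functional $J$ on a Banach space which satisfies the Palais--Smale condition, $J(0)=0$, \eqref{geom} and $J(e)<0$ has a critical value in $[\alpha,\max_{0\le t\le1}J(te)]$. Taking $e=\Phi_{\e}(0)$, we see that $\mathcal S_{\e}\neq\emptyset$. By \eqref{ray} and \eqref{bound}, every $u\in\mathcal S_{\e}$ satisfies $J_{\e}(u)\ge\alpha$ and $\|u\|_{\e}\le C$.

\begin{prop}\label{conc}
Let $\e_{n}\to0$ and $u_{n}\in X_{\e_{n}}$ satisfy $\|J'_{\e_{n}}(u_{n})\|\to0$ and $\alpha\le J_{\e_{n}}(u_{n})\le d+o(1)$. Then there are $y_{n}\in\R^{N}$, $x_{0}\in M$ and a least energy solution $w$ of \eqref{LP} such that, along a subsequence,
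\[
J_{\e_{n}}(u_{n})\to d,\qquad \e_{n}y_{n}\to x_{0},\qquad u_{n}(\cdot+y_{n})\to w\ \text{ in }\h .
\]
\end{prop}
\begin{proof}
\emph{Step 1: a nonzero limit.} The norms $\|u_{n}\|_{\e_{n}}$ are bounded by \eqref{bound}, and $\|u_{n}\|^{2}_{\e_{n}}\ge2\alpha$ since $G\ge0$. From \eqref{coerc}, $(g_2)$ and \eqref{cubes},
\[
2\alpha\sigma\le C_{0}\int\chi(\e_{n}x)|u_{n}|^{p+1}+o(1)\le C\max_{D}|u_{n}|_{L^{p+1}(D)}^{p-1}+o(1),
\]
where the maximum is over the cubes that meet $\Lambda/\e_{n}$. Pick $y_{n}\in\Lambda/\e_{n}$ in a maximizing cube. Along a subsequence, $\e_{n}y_{n}\to x_{0}\in\overline\Lambda$, and $w_{n}:=u_{n}(\cdot+y_{n})$ converges to some $w\neq0$ weakly in $\h$, strongly in $L^{p+1}_{loc}$ and almost everywhere.

\emph{Step 2: identification of $x_{0}$ and $w$.} Write $\pi_{n}(x):=\e_{n}(x+y_{n})$, so that $\pi_{n}\to x_{0}$ locally uniformly. Test $J'_{\e_{n}}(u_{n})$ with $\phi(\cdot-y_{n})$, where $\phi\in C_{c}^{\infty}(\R^{N})$; these translates have bounded norms. Since $V$ and $g$ are continuous, $w$ is a critical point of
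\[
I(v):=\frac12Q(v)+\frac12(V(x_{0})+\gamma)|v|_{2}^{2}-\int G(x_{0},v),\qquad v\in\h .
\]
From $\langle I'(w),w\rangle=0$ we get $w^{+}\neq0$ and, as in \eqref{energy} and \eqref{ray}, $\int H(x_{0},w)=I(w)=\max_{t>0}I(tw)$. Choose $t>0$ with $J_{0}(tw)=\psi_{0}(w)\ge d$. By \eqref{energy}, Fatou's lemma and $G\le F$,
\begin{align*}
d&\ge\limsup_{n\to\infty}\int H(\pi_{n},w_{n})\ge\liminf_{n\to\infty}\int H(\pi_{n},w_{n})\ge\int H(x_{0},w)\\
&=I(w)\ge I(tw)\ge d+\frac{t^{2}}2\bigl(V(x_{0})+V_{0}\bigr)|w|_{2}^{2}.
\end{align*}
As $V(x_{0})\ge-V_{0}$, equality holds throughout. Hence $V(x_{0})=-V_{0}$, and $x_{0}\in M$ by $(V_2)$. Then $I=J_{0}$, and $w$ solves \eqref{LP} with energy $d$. Moreover $\int H(\pi_{n},w_{n})\to d$, and so $J_{\e_{n}}(u_{n})\to d$.

\emph{Step 3: strong convergence.} By $(g_4)$ and $V+\gamma\ge\mu$, the functions
\[
E_{n}:=(V(\pi_{n})+\gamma)w_{n}^{2}+\kappa H(\pi_{n},w_{n})-g(\pi_{n},w_{n})w_{n}
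\]
are nonnegative. They converge almost everywhere to the function $E$ formed in the same way from $x_{0}$ and $w$. The relations $\langle J_{\e_{n}}'(u_{n}),u_{n}\rangle=o(1)$ and $\langle I'(w),w\rangle=0$ read
\[
Q(w_{n})+\int E_{n}=\kappa d+o(1),\qquad Q(w)+\int E=\kappa d .
\]
Fatou's lemma gives $\limsup Q(w_{n})\le Q(w)$, so $w_{n}\to w$ in $\h$.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{s4}
By Proposition \ref{point}, the elements of $\mathcal S_{\e}$ are continuous and positive, attain their maximum, and are bounded uniformly for small $\e$.

\begin{lem}\label{peak}
Let $\e_{n}\to0$, let $u_{n}\in\mathcal S_{\e_{n}}$, and let $x_{n}$ be a maximum point of $u_{n}$. Along a subsequence, $\e_{n}x_{n}$ converges to a point of $M$, $u_{n}(\cdot+x_{n})$ converges in $\h$ to a positive least energy solution of \eqref{LP}, and $\{u_{n}>a\}\subset B_{R}(x_{n})$ with $R$ independent of $n$.
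\end{lem}
\begin{proof}
Take $y_{n}$, $x_{0}$ and $w$ from Proposition \ref{conc}, and put $w_{n}:=u_{n}(\cdot+y_{n})$. The limit $w$ is positive by Proposition \ref{point} with $\e=0$. Since $w_{n}\to w$ in $L^{2}(\R^{N})$ and $(w_{n})$ is bounded in $L^{\infty}(\R^{N})$, we have $w_{n}^{p}\to w^{p}$ in $L^{q}(\R^{N})$. By \eqref{key},
\[
w_{n}\le C_{0}K*w_{n}^{p},\qquad\text{and}\qquad K*w_{n}^{p}\to K*w^{p}\quad\text{in }C_{0}(\R^{N}).
\]
Hence $\{u_{n}>a\}\subset B_{R/2}(y_{n})$ for some $R$ and all large $n$. This set contains $x_{n}$ by Proposition \ref{point}$(iii)$, so it lies in $B_{R}(x_{n})$. Along a further subsequence $x_{n}-y_{n}\to\bar x$. Then $\e_{n}x_{n}\to x_{0}$ and $u_{n}(\cdot+x_{n})\to w(\cdot+\bar x)$ in $\h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u_{\e}$ be any element of $\mathcal S_{\e}$, and $x_{\e}$ any maximum point of $u_{\e}$. Lemma \ref{peak} applies to every sequence of such choices. Arguing by contradiction, we conclude that there is $R>0$ for which
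\[
\{u_{\e}>a\}\subset B_{R}(x_{\e})\ \text{ for all small }\e,\qquad \lim_{\e\to0}\dist(\e x_{\e},M)=0,
\]
uniformly in the choices. For small $\e$ we thus have $\chi(\e x)=1$ on $B_{R}(x_{\e})$ and $u_{\e}\le a$ elsewhere. By $(g_1)$, $g(\e x,u_{\e})=f(u_{\e})$ on all of $\R^{N}$, so $u_{\e}$ solves \eqref{P}. The decay estimate is Proposition \ref{point}$(iv)$, and the last assertion of the theorem is contained in Lemma \ref{peak}.
\end{proof}

\begin{remark}
Since $\gamma$ may be taken arbitrarily close to $V_{1}$, any rate $c<(m^{2}-V_{1}^{1/s})^{1/2}$ can be prescribed in Theorem \ref{thm1}. Also, up to this point it was enough for $f(t)/t$ to be nondecreasing.
\end{remark}

\section{A multiplicity result}\label{s5}
Section \ref{s4} shows that, for small $\e$, every element of $\mathcal S_{\e}$ solves \eqref{P} and has the properties stated in Theorem \ref{thm1}. To prove Theorem \ref{thm2} it remains to count these elements.

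\subsection{The Nehari manifold approach}
Let $\Sp_{\e}$ be the unit sphere of $X_{\e}$. The function $\psi_{\e}$ is homogeneous of degree zero, and it is lower semicontinuous as a supremum of continuous functions. It is finite exactly on the open set $U_{\e}:=\{u\in X_{\e}:\chi(\e\cdot)u^{+}\neq0\}$. The next lemma is the reduction of \cite{SW}.

\begin{lem}\label{nehari}
For $u\in U_{\e}$ there is a unique $t_{u}>0$ with $\psi_{\e}(u)=J_{\e}(t_{u}u)$. Moreover $\psi_{\e}\in C^{1}(U_{\e})$, $\psi_{\e}'(u)=t_{u}J_{\e}'(t_{u}u)$, and
\begin{equation}\label{transfer}
\|J_{\e}'(t_{u}u)\|\le(2\alpha)^{-1/2}\,\|(\psi_{\e}|_{\Sp_{\e}})'(u)\|\quad\text{for }u\in U_{\e}\cap\Sp_{\e}.
\end{equation}
\end{lem}
\begin{proof}
By $(g_3)$, $t^{-1}\frac d{dt}J_{\e}(tu)$ is strictly decreasing, so $t_{u}$ is unique. If $0<t'<t_{u}<t''$, the inequalities $\langle J'_{\e}(t'v),v\rangle>0>\langle J'_{\e}(t''v),v\rangle$ hold at $v=u$, hence for $v$ near $u$. Thus $v\mapsto t_{v}$ is continuous. By maximality,
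\[
J_{\e}(t_{u}v)-J_{\e}(t_{u}u)\le\psi_{\e}(v)-\psi_{\e}(u)\le J_{\e}(t_{v}v)-J_{\e}(t_{v}u).
\]
By the mean value theorem, both outer terms equal $t_{u}\langle J'_{\e}(t_{u}u),v-u\rangle+o(\|v-u\|_{\e})$. This gives the formula for $\psi'_{\e}$. Finally, on $U_{\e}\cap\Sp_{\e}$ we have $\langle\psi_{\e}'(u),u\rangle=0$ and $\alpha\le J_{\e}(t_{u}u)\le t_{u}^{2}/2$, which gives \eqref{transfer}.
\end{proof}

By \eqref{transfer} and Lemma \ref{PS}, $\psi_{\e}|_{\Sp_{\e}}$ satisfies the Palais--Smale condition at every finite level. Also, $u\mapsto t_{u}u$ maps its critical points at levels at most $b_{\e}$ injectively into $\mathcal S_{\e}$.

\subsection{Technical results}
For $u\in X_{\e}\setminus\{0\}$ define the barycenter
\[
\beta_{\e}(u):=\frac1{|u|_{2}^{2}}\int\chi(\e x)\,\e x\,u^{2}(x)\,dx .
\]
It is continuous and homogeneous of degree zero.

\begin{lem}\label{bary}
Let $\delta>0$. For small $\e$, every $u\in\Sp_{\e}$ with $\psi_{\e}(u)\le b_{\e}$ satisfies $\beta_{\e}(u)\in M_{\delta}$.
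\end{lem}
\begin{proof}
We use Ekeland's principle \cite{E} for the lower semicontinuous function $\psi_{\e}$ on the complete space $\Sp_{\e}$, in the following form. If $\tau>0$ and $\psi_{\e}(u)\le\inf\psi_{\e}+\tau^{2}$, there is $v\in\Sp_{\e}$ with $\psi_{\e}(v)\le\psi_{\e}(u)$, $\|v-u\|_{\e}\le\tau$ and $\|(\psi_{\e}|_{\Sp_{\e}})'(v)\|\le\tau$.

Let $\e_{n}\to0$ and $u_{n}\in\Sp_{\e_{n}}$ with $\psi_{\e_{n}}(u_{n})\le b_{\e_{n}}$. First apply the principle with $\tau=1/n$ to almost minimizers of $\psi_{\e_{n}}$. By \eqref{transfer} and Proposition \ref{conc}, $\inf\psi_{\e_{n}}\to d$ along a subsequence. Hence $\psi_{\e_{n}}(u_{n})-\inf\psi_{\e_{n}}\to0$.

Now apply the principle to $u_{n}$. We obtain $v_{n}\in\Sp_{\e_{n}}$ with $\|v_{n}-u_{n}\|_{\e_{n}}\to0$ such that Proposition \ref{conc} applies to $t_{n}v_{n}$, where $t_{n}:=t_{v_{n}}$ is bounded by \eqref{bound}. Along a subsequence, therefore, $t_{n}u_{n}(\cdot+y_{n})\to w\neq0$ in $L^{2}(\R^{N})$ and $\e_{n}y_{n}\to x_{0}\in M$. Since $\chi(x)x$ is bounded and continuous, $\beta_{\e_{n}}(u_{n})\to\chi(x_{0})x_{0}=x_{0}$. The lemma follows by contradiction.
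\end{proof}

We use the Ljusternik--Schnirelman theorem in the following form \cite[Theorem 5.20]{W}. Let $\Psi$ be a $C^{1}$ function on the unit sphere of a Hilbert space, bounded below and satisfying the Palais--Smale condition at all levels up to a regular value $b$. Then $Z:=\{\Psi\le b\}$ contains at least $\cat_{Z}(Z)$ critical points.

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\e$ so small that Lemma \ref{bary} applies, $\sqrt\e\le\delta$, and $\chi=1$ on $M_{\sqrt\e}$. If $\mathcal S_{\e}$ is infinite there is nothing to prove. Otherwise choose a regular value $b$ of $\psi_{\e}|_{\Sp_{\e}}$ with $\sup_{M}\psi_{\e}\circ\Phi_{\e}<b<b_{\e}$, and let $Z:=\{u\in\Sp_{\e}:\psi_{\e}(u)\le b\}$.

Compose $\psi_{\e}$ with a smooth nondecreasing function which is the identity up to $b+1$ and constant on $[b+2,\infty]$. The result is $C^{1}$ on the whole sphere, because the open sets $U_{\e}$ and $\{\psi_{\e}>b+2\}$ cover it. By the theorem just quoted, $\mathcal S_{\e}$ has at least $\cat_{Z}(Z)$ elements.

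The maps $\widehat\Phi:=\Phi_{\e}/\|\Phi_{\e}\|_{\e}:M\to Z$ and $\beta_{\e}:Z\to M_{\delta}$ are continuous. The point $\beta_{\e}(\widehat\Phi(z))$ is an average of points of $B_{\sqrt\e}(z)$. Hence $\beta_{\e}\circ\widehat\Phi$ is homotopic in $M_{\delta}$, along segments, to the inclusion of $M$. Consequently, if closed sets contractible in $Z$ cover $Z$, their preimages under $\widehat\Phi$ are closed, cover $M$, and are contractible in $M_{\delta}$. Thus $\cat_{Z}(Z)\ge\cat_{M_{\delta}}(M)$.
\end{proof}

\end{document}
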